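\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\main}{\mathrm{main}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Kernels for Matroid-Constrained Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Matroid-Constrained Vertex Cover}, one looks for a set of vertices that is independent in a matroid of rank $k$ and covers edges of maximum total weight. Huang and Sellier showed, for partition, laminar, and transversal matroids, how to extract a small set of vertices, called a kernel, that contains a $(1-\eps)$-approximate solution. The best known kernel, due to Sellier, has $k\lceil 1/\eps\rceil$ vertices and applies to every matroid.

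In the first part of this paper, we determine the optimal size of such kernels as $\eps\to0$, including the leading constant. We give a randomized kernel of half the size, about $\frac{k}{2\eps}$, for every matroid. We prove that the constant $\frac12$ cannot be lowered unless $\mathrm{NP}=\mathrm{RP}$, and that under Gap-ETH deterministic algorithms need $(1-o(1))\frac{k}{\eps}$ vertices. Randomization therefore saves exactly a factor of two. For hypergraphs with edges of size at most $\eta$, all these bounds are multiplied by $\eta-1$.

In the second part, we show that, under the Unique Games Conjecture, the known polynomial-time approximation ratio of $3/4$ is optimal, already for transversal matroids.
\end{abstract}

\paragraph*{Keywords} Maximum vertex cover, matroid, approximate kernel, hardness of approximation

\section{Introduction}

\paragraph*{The Problem and Its Kernels}
Let $G=(V,E)$ be a hypergraph on $n$ vertices whose edges have non-negative weights $w(e)$ and size at most $\eta$, where $\eta\ge2$. Graphs correspond to $\eta=2$.\footnote{We allow edges with one endpoint. Such an edge can be given, as a second endpoint, a new vertex that lies in no independent set.} We write $E_G(S)$ for the total weight of the edges meeting a set $S\subseteq V$, and $\deg_w(v)=E_G(\{v\})$. A matroid $\mathcal M=(V,\mathcal I)$ of rank $k$ is given by an independence oracle, and the goal is to maximize $E_G(S)$ over $S\in\mathcal I$. We use the shorthands $S+v$ and $S-v$ for adding and removing an element, and $[r]=\{1,\dots,r\}$.

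\begin{definition}\label{def:kernel}
For $V'\subseteq V$, let $\opt(V')=\max\{E_G(S):S\subseteq V',\,S\in\mathcal I\}$, and let $\opt=\opt(V)$. The set $V'$ is a \emph{$(1-\eps)$-kernel} if $\opt(V')\ge(1-\eps)\,\opt$.
\end{definition}

Exhaustive search in a small kernel gives an approximation scheme that is fixed-parameter tractable in $k$. For graphs and uniform matroids (\textsc{max $k$-vertex cover}), Manurangsi~\cite{Man19} showed that the $k/\eps$ vertices of largest weighted degree form a kernel; see also Skowron and Faliszewski~\cite{SF}. Huang and Sellier~\cite{HS23} introduced the matroid version. Their main theorem gives kernels of size $\frac k\eps$ for partition matroids, $\frac{2k}\eps$ for laminar matroids, and $\frac k\eps+k(k-1)$ for transversal matroids. Kamiyama~\cite{Kam22} lowered the last bound to $\frac k\eps$. Sellier~\cite{Sel23} then obtained $k\lceil(\eta-1)/\eps\rceil$ vertices for all matroids and all $\eta$. To our knowledge, this is the best bound so far, even for uniform matroids.

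\paragraph*{A Smaller Kernel for General Matroids}
Our first result halves Sellier's bound.

\begin{theorem}\label{thm:upper}
Let $\mathcal M$ be an arbitrary matroid and let $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item A randomized polynomial-time algorithm returns a set $V'$ with
\[\EE|V'|\le\frac k2\left\lceil\frac{\eta-1}{\eps}\right\rceil\qquad\text{and}\qquad\EE[\opt(V')]\ge(1-\eps)\,\opt.\]
\item For fixed $\eta$ and $\eps$, a randomized polynomial-time algorithm returns a set that always has at most $\frac{(\eta-1)k}{2\eps}+2k$ vertices and is a $(1-\eps)$-kernel with probability at least $1-1/n$.
\end{enumerate}
\end{theorem}

The analyses in~\cite{Man19,HS23,Sel23} replace the optimal vertices missed by the kernel with random kernel vertices of no smaller degree. Each substitute is used with probability about $\eps$, and the choices are negatively correlated, so that few edges are covered twice. We keep this outline. We peel off $\tau\approx1/\eps$ greedy bases, as is also done in the sparsification of stochastic problems~\cite{DKP23}. Suppose that we retain only the first $i$ of them, for a uniform $i\in[\tau]$, and take all substitutes from the $i$-th one. The expected size is halved, and each substitute is still used with probability at most $1/\tau$. However, the substitutes are now strongly correlated, and they may cover the same edges. We therefore sample the vertices \emph{independently}, with the same marginals. A coupling argument (Theorem~\ref{thm:coupling}) shows that this removes the correlation at no cost.

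\paragraph*{Matching Lower Bounds}
The algorithm of Theorem~\ref{thm:upper}(i) sees $G$ only through its weighted degrees, so one could hope to do better by inspecting the edges. One could also hope to derandomize it. We rule out both.

\begin{theorem}\label{thm:rand}
Assume $\mathrm{NP}\ne\mathrm{RP}$. Let $\eta\ge2$ and $\beta\in(0,1)$. For every small enough fixed $\eps>0$, no randomized polynomial-time algorithm guarantees
\[\EE|V'|\le(1-\beta)\frac{(\eta-1)k}{2\eps}\qquad\text{and}\qquad\EE[\opt(V')]\ge(1-\eps)\,\opt,\]
even for partition matroids. The same holds if the two inequalities, without expectations, are required to hold together with a fixed positive probability.
\end{theorem}

\begin{theorem}\label{thm:det}
Assume randomized Gap-ETH. Let $\eta\ge2$ and $\beta\in(0,1)$. For every small enough fixed $\eps>0$, no deterministic polynomial-time algorithm always returns a $(1-\eps)$-kernel with at most $(1-\beta)\frac{(\eta-1)k}{\eps}$ vertices, even for partition matroids.
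\end{theorem}

Thus Sellier's kernel is asymptotically optimal among deterministic ones, and ours is asymptotically optimal among all. These bounds concern subsets of $V$, as in Definition~\ref{def:kernel} and in~\cite{HS23,Sel23}. They do not cover general lossy kernels~\cite{LPRS17}, which may output an unrelated instance. The difficulty in both proofs is that a kernel is only promised to \emph{contain} a good solution, which may still be hard to find. We show that a kernel that is too small reveals enough about a hidden satisfying assignment to recover it.

\paragraph*{Polynomial-Time Approximation}
If the algorithm has to output a solution rather than a kernel, the linear program of Ageev and Sviridenko~\cite{AS04} and pipage rounding~\cite{CCPV11} give the ratio $1-(1-1/\eta)^\eta$ for every matroid. For graphs this is $3/4$, as noted in~\cite{HS23}. The best hardness result we know of for graphs is $0.929$, proved for uniform matroids under the Unique Games Conjecture~\cite{AS19}; in that case the ratio $0.92$ is attainable~\cite{Man19}. The integrality gap of a moment relaxation is studied in~\cite{Rez26}. We show that the linear program cannot be beaten.

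\begin{theorem}\label{thm:ug}
Assume the Unique Games Conjecture.\footnote{A proof of the conjecture has been announced~\cite{OAI26}. We keep it as an explicit hypothesis.} For all $\eta\ge2$ and $\beta>0$, it is NP-hard to approximate $\opt$ within $1-(1-1/\eta)^\eta+\beta$, even for transversal matroids.
\end{theorem}

\section{Kernelization by Sampling}\label{sec:kernel}

In this section we prove Theorem~\ref{thm:upper}. Algorithm~\ref{alg:kernel} takes an integer $\tau\ge1$. We call the sets $B_i$ that it builds \emph{layers}.

\begin{algorithm}
\caption{Sampling a kernel from greedy layers}\label{alg:kernel}
\begin{algorithmic}[1]
\State $V_0\gets\emptyset$
\For{$i=1,\dots,\tau$}
  \State $B_i\gets\emptyset$
  \For{$v\in V\setminus V_{i-1}$, in non-increasing order of $\deg_w(v)$}
    \If{$B_i+v\in\mathcal I$} $B_i\gets B_i+v$ \EndIf
  \EndFor
  \State $V_i\gets V_{i-1}\cup B_i$
\EndFor
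\State \Return a set $R$ containing each $v\in B_i$ independently with probability $(\tau+1-i)/\tau$
\end{algorithmic}
\end{algorithm}

The outer loop can stop at the first empty layer, so the running time is polynomial for every $\tau$. As $|B_i|\le k$, we have
\begin{equation}\label{eq:size}
\EE|R|\le k(\tau+1)/2.
\end{equation}
The analysis uses the multilinear extension of $E_G$, defined for $y\in[0,1]^V$ by
\[F(y)=\sum_{e\in E}w(e)\Big(1-\prod_{v\in e}(1-y_v)\Big).\]
Our main tool is the following theorem, which we prove in the next section.

\begin{theorem}\label{thm:coupling}
Let $V_1\subseteq\dots\subseteq V_\tau\subseteq V$, and for each $i$ let $S_i\subseteq V_i$ be a base of $\mathcal M$. Let $R$ contain each vertex $v$ independently with probability $|\{i:v\in V_i\}|/\tau$. Then
\[\EE[\opt(R)]\ge F\Big(\frac1\tau\sum_{i=1}^\tau\one_{S_i}\Big).\]
\end{theorem}

\begin{lemma}\label{lem:ratio}
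The output of Algorithm~\ref{alg:kernel} satisfies $\EE[\opt(R)]\ge\alpha\cdot\opt$, where $\alpha=\frac{\tau}{\tau+\eta-1}$.
\end{lemma}

\begin{proof}
Let $O$ be an optimal base. For each $i$ we build a base $S_i\subseteq V_i$, starting from $S_i=O$. Suppose that some $o\in S_i$ lies outside $V_i$. It was rejected from $B_i$, so it is spanned by the vertices of $B_i$ of weighted degree at least $\deg_w(o)$. Since $S_i-o$ does not span $o$, it does not span one of these vertices, and we replace $o$ by that vertex. We repeat this until $S_i\subseteq V_i$.

Let $y=\frac1\tau\sum_i\one_{S_i}$. By construction, $\sum_vy_v\deg_w(v)\ge\sum_{o\in O}\deg_w(o)$. Moreover, $S_i\subseteq O\cup B_i$ and the layers are disjoint, so $y_v\in\{0,1/\tau\}$ for $v\notin O$. We claim that every edge $e$ satisfies
\begin{equation}\label{eq:edge}
1-\prod_{v\in e}(1-y_v)\ge\alpha\Big(\one[e\cap O\ne\emptyset]+\sum_{v\in e}y_v-|e\cap O|\Big).
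\end{equation}
Summing~\eqref{eq:edge} with the weights $w(e)$ gives $F(y)\ge\alpha E_G(O)$, and the lemma then follows from Theorem~\ref{thm:coupling}.

To prove~\eqref{eq:edge}, let $j\le\eta$ be the number of $v\in e\setminus O$ with $y_v>0$. If $j\ge1$, Bernoulli's inequality gives $(1-1/\tau)^j\le\frac{\tau-1}{\tau-1+j}$. Hence $1-(1-1/\tau)^j\ge\alpha j/\tau$, and this also holds for $j=0$. This settles the case $e\cap O=\emptyset$. Otherwise, pick $o\in e\cap O$. The right-hand side of~\eqref{eq:edge} is at most $\alpha(y_o+j/\tau)$, and the left-hand side is at least
\[y_o+(1-y_o)\frac{\alpha j}\tau=\frac{\alpha j}\tau+y_o\Big(1-\frac{\alpha j}\tau\Big).\]
In this case $j\le\eta-1$, so $1-\alpha j/\tau\ge\alpha$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (i), take $\tau=\lceil(\eta-1)/\eps\rceil-1$ in~\eqref{eq:size} and Lemma~\ref{lem:ratio}. Then $1-\alpha\le\frac{\eta-1}{\tau+1}\le\eps$.

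For (ii), take $\tau=\lceil(\eta-1)/\eps\rceil$, so that $1-\alpha\le\frac\eps{1+\eps}\le\eps-\eps^2/2$ and $\EE|R|\le\frac{(\eta-1)k}{2\eps}+k$. Let $H$ consist of the first $\lfloor k/(2\tau)\rfloor$ vertices of each layer (the whole layer if it is smaller), so that $|H|\le k/2$. We return $R\cup H$ if it meets the size bound, and $\emptyset$ otherwise. By Hoeffding's inequality, $|R|>\EE|R|+k/2$ has probability at most $\exp(-k/(2\tau))$.

Each layer is independent, so its weighted degrees sum to at most $\eta\cdot\opt$. Therefore every vertex of $V_\tau\setminus H$ has weighted degree at most $2\tau\eta\cdot\opt/k$, and the squares of these degrees sum to at most $2\tau^2\eta^2\opt^2/k$. Adding or removing $v$ changes $\opt(R\cup H)$ by at most $\deg_w(v)$. By McDiarmid's inequality, $\opt(R\cup H)$ is more than $\eps^2\opt/2$ below its mean with probability at most $p=\exp(-\eps^4k/(4\eta^2\tau^2))$. The total failure probability is thus at most $2p$.

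If $2p>1/n$, then $k=O(\log n)$. In that case we instead enumerate the at most $(e\tau)^k=n^{O(1)}$ subsets of $V_\tau$ of size at most $k$, and return the best independent one. It is a $(1-\eps)$-kernel because $\opt(V_\tau)\ge\EE[\opt(R)]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:coupling}}

We use two standard facts. First, for bases $S,S'$ and $v\in S\setminus S'$, there is $u\in S'\setminus S$ such that $S-v+u$ and $S'-u+v$ are both bases~\cite[Chapter~39]{Sch03}. We call $u$ a \emph{partner} of $v$. Second, $F$ is convex in every direction $\one_u-\one_v$, because the coefficient of $t^2$ in $(1-y_u-t)(1-y_v+t)$ is negative. These facts underlie the swap rounding of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ10}. Here we let the swaps be driven by the coins that generate $R$.

Give each vertex $v$ a \emph{level} $\ell(v)$. Initially it is the least $i$ with $v\in V_i$, or $\tau+1$ if there is none. We modify the levels and the bases while keeping the invariant
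\begin{equation}\label{eq:inv}
v\in S_i\ \Longrightarrow\ \ell(v)\le i.
\end{equation}
The vertices are processed one at a time. As long as the level $i=\ell(v)$ of the current vertex satisfies $1<i<\tau+1$, we perform the following step. By~\eqref{eq:inv}, $v\notin S_{i-1}$. If $v\in S_i$, we fix a partner $u\in S_{i-1}\setminus S_i$. We then toss a fair coin.
\begin{itemize}
\item On heads, set $\ell(v)\gets i+1$ and, if $v\in S_i$, set $S_i\gets S_i-v+u$.
\item On tails, set $\ell(v)\gets i-1$ and, if $v\in S_i$, set $S_{i-1}\gets S_{i-1}-u+v$.
\end{itemize}
Both outcomes preserve~\eqref{eq:inv}; for heads, note that $\ell(u)\le i-1$.

The levels perform independent simple random walks, absorbed at $1$ and at $\tau+1$. A walk started at $i$ ends at $1$ with probability $(\tau+1-i)/\tau$. Hence the set of vertices of final level $1$ is distributed as $R$, and we identify the two. By~\eqref{eq:inv}, all the final bases are contained in $R$.

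Let $y=\frac1\tau\sum_i\one_{S_i}$ evolve with the bases. A step either leaves $y$ unchanged, or moves it by $\pm(\one_u-\one_v)/\tau$ with equal probabilities. By convexity, $F(y)$ is a bounded submartingale. The process stops almost surely, so the expected final value of $F(y)$ is at least its initial value.

It remains to show that $\opt(R)\ge F(y)$ whenever $y=\sum_i\lambda_i\one_{S_i}$ is a convex combination of bases contained in $R$. If $S_1\ne S_2$, take $v\in S_1\setminus S_2$ and a partner $u$. Replacing $S_1$ by $S_1-v+u$ moves $y$ by $\lambda_1(\one_u-\one_v)$. Replacing $S_2$ by $S_2-u+v$ moves it by $-\lambda_2(\one_u-\one_v)$. By convexity, one of these moves does not decrease $F$, and either move decreases $|S_1\setminus S_2|$. When the two bases become equal, we merge them. In the end we have a single base $S\subseteq R$ with $E_G(S)\ge F(y)$. \qed

\section{Lower Bounds for Partition Matroids}

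In this section, $n$ denotes the number of variables of a formula, and $\log$ is in base $2$.

\subsection{Common Gadgets}

The vertices of our instances are divided into \emph{classes}, and a set is independent if it has at most one vertex in each class. There are \emph{light}, \emph{heavy}, and \emph{literal} classes. The light classes account for nearly all of the rank, and the heavy ones for nearly all of the optimal value. The literal classes control which heavy vertices can be used.

\paragraph*{Main edges}
Let $h$ be a heavy vertex, and let $A$ be a set of at least $\eta$ vertices in one light class. To \emph{join $h$ to $A$ with weight $\lambda$}, order $A$ cyclically. For each of the $|A|$ intervals of $\eta-1$ consecutive vertices, create an edge of weight $\lambda/(\eta-1)$ made of $h$ and this interval. Then each vertex of $A$ shares weight $\lambda$ with $h$, and the degree of $h$ grows by $\lambda|A|/(\eta-1)$.

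We call these edges \emph{main}, and write $\main(S)$ for the main weight covered by $S$. The \emph{main degree} of $v$ is $\main(\{v\})$. An independent set $S$ has at most one light vertex in each main edge. Hence $\main(S)$ is the sum of the main degrees in $S$, minus the weight shared between its heavy and its light vertices.

\paragraph*{Auxiliary edges}
A literal class $\{z,\neg z\}$ represents a Boolean variable, and a clause with at most two literals is an edge. Converting a circuit to a 3-CNF and applying the gadget of Garey, Johnson, and Stockmeyer~\cite{GJS76} gives the following standard fact.

\begin{lemma}\label{lem:2cnf}
From a circuit of size $s$, one can compute a 2-CNF of size $O(s)$, on the inputs and some new variables, and an integer $\theta$ with the following property. For each input, the maximum number of satisfied clauses is $\theta$ if the circuit accepts, and at most $\theta-1$ otherwise.
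\end{lemma}

\subsection{Randomized Kernels}

We prove Theorem~\ref{thm:rand} by hiding an encoded satisfying assignment in every good solution. The idea of recovering a witness by list decoding is due to Kumar and Sivakumar~\cite{KS99}. We need the following form of list decoding, derived in Appendix~\ref{app:code}.

\begin{lemma}\label{lem:code}
Fix a finite set $\Sigma$ and $\gamma>0$. There is a polynomial-time encoding of $x\in\{0,1\}^n$ as $(c_\omega(x))_{\omega\in\Omega}\in\Sigma^\Omega$, with $|\Omega|\ge n$, such that the following holds. Given functions $L_\omega:\Sigma\to[0,1]$, one can compute in polynomial time a list containing every $x$ with
\[\EE_{\omega}[L_\omega(c_\omega(x))]\le\EE_{\omega,\sigma}[L_\omega(\sigma)]-\gamma,\]
where $\omega\in\Omega$ and $\sigma\in\Sigma$ are uniform.
\end{lemma}

We also need a robust version of Lemma~\ref{lem:2cnf}.

\begin{lemma}\label{lem:pcp}
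For every $\delta>0$ there is $\kappa>0$ such that, from any circuit, one can compute in polynomial time a 2-CNF, on the inputs and some new variables, and a number $\theta\le1$ with these properties.
\begin{enumerate}[(i)]
\item No assignment satisfies more than a fraction $\theta$ of the clauses, and every accepted input has an extension reaching $\theta$.
\item An assignment satisfying more than a fraction $\theta-\kappa$ agrees with some accepted input on all but a fraction $\delta$ of the input variables.
\end{enumerate}
\end{lemma}

\begin{proof}
PCPs of proximity~\cite{BGHSV06,Din07} provide polynomially many tests, each reading a number of bits that depends only on $\delta$. An accepted input has an extension passing all the tests. If an input is at relative distance more than $\delta$ from every accepted input, then each of its extensions fails half of the tests. Apply Lemma~\ref{lem:2cnf} to each test separately.
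\end{proof}

\paragraph*{The instance}
Let $\psi$ be a SAT formula. Set $m=\lceil16/\beta\rceil$, $\gamma=1/m$, $K=2m+1$, and $\delta=\gamma/(12K^m)$, and take $\kappa$ from Lemma~\ref{lem:pcp}. None of these depends on $\eps$. Let $r$ be the least even integer with $mr\ge(\eta-1)/\eps$. Let $\Phi$ be the set of maps $\varphi:[m]\times[r]\to\{0,1\}$ that take each value $r/2$ times on every row $\{i\}\times[r]$. Any two distinct points are separated by at least half of these maps. Apply Lemma~\ref{lem:code} with $\Sigma=[K]^m\times[r]$.

\begin{itemize}
\item For each $(\omega,g)\in\Omega\times[K]^m$, create $D$ light classes of \emph{type} $(\omega,g)$, each with vertex set $[m]\times[r]$. Let $N=|\Omega|K^mD$ be their total number.
\item For each $(\omega,j,\varphi)\in\Omega\times[m]\times\Phi$, create a heavy class of \emph{depth} $j$ with vertex set $[K]^j\times\{0,1\}$. In every light class of type $(\omega,g)$ such that $g$ begins with $\sigma$, join its vertex $(\sigma,a)$ to $\{(i,t):i\le j,\ \varphi(i,t)=a\}$ with weight $2K^j/(|\Phi|N)$.
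\end{itemize}

A light vertex in row $i$ has main degree $\Delta_i/N$, where $\Delta_i=2\sum_{j=i}^mK^j$. A heavy vertex of depth $j$ is joined to $N/(|\Omega|K^j)$ light classes. It therefore has main degree $jr/((\eta-1)|\Phi||\Omega|)$, and it shares weight at most $2/(|\Phi||\Omega|)$ with any independent set of light vertices. Taking one vertex per heavy class gives total main degree
\[W=\frac{rm(m+1)}{2(\eta-1)}.\]
Note that $\eps W\to(m+1)/2$ as $\eps\to0$.

For $x\in\{0,1\}^n$, we define a set $Y_x$ of heavy vertices. If $c_\omega(x)=(s,t)$, then from the class $(\omega,j,\varphi)$ it contains $((s_1,\dots,s_j),\,1-\varphi(j,t))$. Introduce a variable $z_h$ for every heavy vertex $h$. Apply Lemma~\ref{lem:pcp} to a circuit that accepts $(x,z)$ exactly when $x$ satisfies $\psi$ and $z=\one_{Y_x}$. Add the resulting clauses, with equal weights summing to $\gamma W$. Add also the edges $\{h,\neg z_h\}$, with equal weights summing to $\gamma W$.

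Finally, choose $D$ polynomially large, so that $k\le(1+\gamma)N$. For fixed $\eps$ the construction takes polynomial time, and $\opt\le(1+2\gamma)W+\Delta_1$.

\paragraph*{What a kernel reveals}
Fix $V'\subseteq V$. Consider a symbol $(s,t)\in\Sigma$ and a light class of type $(\omega,g)$, and let $j$ be the length of the longest common prefix of $g$ and $s$. If $j\ge1$, we call $(j,t)$ the \emph{target} of the class. The \emph{penalty} of the class is $K^j$ if it has a target and this target is not in $V'$, and $0$ otherwise.

Let $L_\omega(s,t)$ be $1/m$ times the average penalty of the classes of types $(\omega,\cdot)$. When one of $g$ and $s$ is fixed and the other is uniform, each value $j\in[m]$ has probability between $(1-\gamma)K^{-j}$ and $K^{-j}$. Hence $L_\omega$ takes values in $[0,1]$, and
\begin{equation}\label{eq:Lbar}
\overline L:=\EE_{\omega,s,t}[L_\omega(s,t)]\ge1-\gamma-\frac{|V'|}{mrN}.
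\end{equation}
Write $L(x)=\EE_\omega[L_\omega(c_\omega(x))]$. Let $X_x$ contain, from each light class, its target for the symbol $c_\omega(x)$, or the vertex $(1,1)$ if there is no target.

\begin{claim}\label{cl:light}
For every $x$ and every independent set $X\subseteq V'$ of light vertices,
\[\main(Y_x\cup X)\le\main(Y_x\cup X_x)-(1-\gamma)\,m\,L(x).\]
\end{claim}

\begin{proof}
Define the \emph{gain} of a light vertex as $N$ times the weight that it covers and $Y_x$ does not. Consider a light class with prefix length $j$. The vertices of $Y_x$ joined to it have depth at most $j$. If $j=0$, then $(1,1)$ has gain $\Delta_1$, which is the largest possible.

Suppose that $j\ge1$. The target has gain $\Delta_j$: vertices of smaller depth do not reach row $j$, and those of depth $j$ in $Y_x$ avoid the target. A vertex in a row $i>j$, or no vertex at all, gives gain at most $\Delta_j-2K^j$. Any other vertex in a row $i\le j$ is separated from the target by at least half of $\Phi$, so its gain is at most
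\[\Delta_1-K^j\le\Delta_j+\frac{2K^j}{K-1}-K^j=\Delta_j-(1-\gamma)K^j.\]
The claim follows by summing over the light classes.
\end{proof}

\begin{claim}\label{cl:forced}
Let $\psi$ be satisfiable and let $\eps$ be small enough. If $\opt-\opt(V')\le m$, then some satisfying assignment $x$ has $\opt-\opt(V')\ge m(L(x)-2\gamma)$.
\end{claim}

\begin{proof}
An independent set covers auxiliary weight at most $A=(1+\theta)\gamma W$. For every satisfying $x$, the set $Y_x$ with suitable literals reaches $A$. Hence
\begin{equation}\label{eq:planted}
\opt\ge A+\main(Y_x\cup X_x)\ge A+W.
\end{equation}
Take a best solution in $V'$, and add a vertex from each heavy or literal class that it misses. Call the result $S$, and let $X\subseteq V'$ be its light part. As $\main(S)\le W+\Delta_1$, the set $S$ covers auxiliary weight at least $A-m-\Delta_1$. For small $\eps$, we have $m+\Delta_1<\gamma W\min\{\kappa,\delta\}$.

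Let $H$ be the number of heavy vertices, so that $n\le H\le2K^mm|\Phi||\Omega|$. By Lemma~\ref{lem:pcp}, there is a satisfying $x$ such that the literals of $S$ disagree with $\one_{Y_x}$ on at most $2\delta H$ variables $z_h$. Besides, at most $\delta H$ edges $\{h,\neg z_h\}$ are uncovered. Therefore
\[|Y_x\setminus S|\le3\delta H\le\gamma m|\Phi||\Omega|/2.\]
Changing the vertex chosen in one heavy class decreases the main weight by at most $2/(|\Phi||\Omega|)$. Thus $\opt(V')\le E_G(S)\le A+\main(Y_x\cup X)+\gamma m$. We conclude by Claim~\ref{cl:light},~\eqref{eq:planted}, and $L(x)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Run the supposed algorithm on the instance, and consider the non-negative random variable
\[Z=\frac{\opt-\opt(V')}m+\frac{|V'|}{mrN}.\]
For small $\eps$, we have $\eps\cdot\opt/m\le\frac12+2\gamma$. The assumed bound on the size, divided by $mrN$, is at most $(1-\beta)(1+\gamma)/2$. As $\beta\ge16\gamma$, we get $\EE Z\le1-5\gamma$. By Markov's inequality, $Z\le1-4\gamma$ with probability at least $\gamma$. Under the second form of the guarantee, this event also has a fixed positive probability.

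Suppose that this event occurs and that $\psi$ is satisfiable. Claim~\ref{cl:forced} and~\eqref{eq:Lbar} give a satisfying $x$ with
\[L(x)\le\overline L+Z-1+3\gamma\le\overline L-\gamma.\]
The functions $L_\omega$ can be computed from $V'$, so Lemma~\ref{lem:code} produces a list containing $x$. Testing every string of the list shows that $\mathrm{SAT}\in\mathrm{RP}$.
\end{proof}

\subsection{Deterministic Kernels}

Randomized Gap-ETH~\cite{Din16,MR17} asserts that the following holds for some constants $c\in(0,1)$ and $C$. Given a 3-CNF $\psi$ with $n$ variables and at most $Cn$ clauses, no randomized algorithm can distinguish, in time $O(2^{cn})$, whether $\psi$ is satisfiable or every assignment violates more than $cn$ clauses. We set $\xi=c/11$ and assume that $n$ is large.

A deterministic kernel never fails, so it lets us rule out one partial assignment with certainty. To exploit this, the solution must be essentially unique. A system of constraints $\Psi$ \emph{$\delta$-isolates} $x^*\in\{0,1\}^n$ if $x^*$ satisfies $\Psi$ and every assignment violating at most $\delta n$ constraints is within Hamming distance $\delta n$ of $x^*$. The next lemma adapts the sparse hashing of Calabro et al.~\cite{CIKP08}. It is proved in Appendix~\ref{app:iso}.

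\begin{lemma}\label{lem:iso}
For every small enough $\delta>0$, a randomized polynomial-time algorithm turns $\psi$ into a system $\Psi$ by deleting at most $cn$ clauses and adding at most $2n$ parity constraints, each on $O(\delta^{-2})$ variables. If $\psi$ is satisfiable, then $\Psi$ $\delta$-isolates some assignment with probability at least $2^{-7\xi n}$.
\end{lemma}

Suppose that an algorithm contradicting Theorem~\ref{thm:det} exists. Let $\gamma=\beta/12$, and fix $\zeta\in(0,1/2)$ of binary entropy at most $\xi$. Let $q$ be the least power of two with $\gamma q\ge\log(\eta/\eps)$, and let $r$ be the largest multiple of $q$ not exceeding $(1-6\gamma)(\eta-1)/\eps$. Set
\[b=2\lceil\log r\rceil,\qquad M=\lfloor\zeta n/b\rfloor,\qquad\delta=\frac{\gamma\zeta}{2b},\qquad\Lambda=\frac{2q}\gamma.\]
Then $\delta n\le\gamma M$ and $\Lambda\delta n\ge qM$, and $\delta\to0$ as $\eps\to0$. We call a quantity \emph{small} if it is bounded, independently of $n$, by a polynomial in $\log(1/\eps)$. Thus $q$, $b$, $1/\delta$, $\Lambda$, and $n/M$ are small, while $r=\Theta(1/\eps)$.

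\begin{lemma}\label{lem:elim}
Let $\eps$ be small enough. After one random choice, which succeeds with probability at least $1/2$, the following can be done in deterministic polynomial time. Given a system $\Psi$ from Lemma~\ref{lem:iso} and any $Mb$ of its variables, output an assignment $y$ to these variables such that, if $\Psi$ $\delta$-isolates $x^*$, then $x^*$ does not extend $y$.
\end{lemma}

\begin{proof}
\emph{The instance.} We use an integer $N$, a power of two $K\le r$, and a map $g:[M]\times[K]\to[N]$, all chosen below. We view an integer $t$ as the polynomial over $\mathbb F_q$ whose coefficients are its base-$q$ digits, the last digit being the constant term. Split the given variables into $M$ blocks of $b$ bits. In block $\omega$, the first half spells an integer $t_\omega$, and $\log K$ bits of the second half spell an index $s_\omega\in[K]$.

Create $N$ light classes, each with vertex set $\{0,\dots,r-1\}$. For each $(\omega,p)\in[M]\times\mathbb F_q$, create a heavy class with vertex set $[K]\times\mathbb F_q$. Join its vertex $(s,a)$ with weight $1$ to the set $\{t:t(p)\ne a\}$ in the light class $g(\omega,s)$. This set has size $r(1-1/q)$, because $q$ divides $r$. Main degrees are thus constant in each class, and their sum over any base is
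\[U_0=\frac{M(q-1)r}{\eta-1}+q(q-1)MK.\]

For each heavy class, introduce a string $z^{\omega,p}$ of $\log(Kq)$ Boolean variables, and view the vertices of the class as bit strings of that length. The auxiliary edges have weight $\Lambda$ and are grouped into three kinds of \emph{tests}.
\begin{enumerate}[(a)]
\item For each constraint of $\Psi$, the 2-CNF of Lemma~\ref{lem:2cnf}.
\item For each block $\omega$, the 2-CNF of Lemma~\ref{lem:2cnf} for the condition that $z^{\omega,p}=(s_\omega,t_\omega(p))$ for all $p$. The corresponding circuit has small size.
\item For each heavy class $(\omega,p)$, the edges between each of its vertices $h$ and the literals ``$z^{\omega,p}_i\ne h_i$'', for all $i$.
\end{enumerate}
A test of kind (a) or (b) \emph{passes} if it reaches its bound $\theta$. In a test of kind (c), any assignment covers exactly half of the edges, and the chosen vertex $h$ covers one more edge for each bit on which it agrees with $z^{\omega,p}$. This test passes if $h=z^{\omega,p}$. Let $U$ be $U_0$ plus the auxiliary weight covered when all tests pass. Then $\opt\le U$, and every failed test costs at least $\Lambda$.

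\emph{The parameters.} There are at most $PM$ heavy and literal classes, for a small $P\ge1$ that is valid for all $K\le r$. Set $N=\lceil P/\gamma\rceil M$, so that $k\le(1+\gamma)N$ and $M\le\gamma N$. Let $K$ be the least power of two that is at least $3N/(\gamma^2M)$. It is small, so $K\le r$. Apart from the first term of $U_0$, all contributions to $U$ are $M$ times a small quantity. Hence, for small enough $\eps$,
\begin{equation}\label{eq:epsU}
\eps U<(1-5\gamma)qM.
\end{equation}
We choose $g$ uniformly at random. We require that, for any set of at least $\gamma M$ blocks and any set of at least $\gamma N$ light classes, some $g(\omega,s)$ with $\omega$ in the first set belongs to the second. This fails with probability at most $2^{M+N}(1-\gamma)^{\gamma MK}\le4^Ne^{-3N}\le1/2$. This is the only random choice.

\emph{The output.} Compute the kernel $V'$. For small $\eps$ we have $r\ge(1-7\gamma)(\eta-1)/\eps$, so
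\[|V'|\le\frac{(1-12\gamma)(1+\gamma)}{1-7\gamma}\,rN\le(1-4\gamma)rN.\]
At least $4\gamma N$ light classes are therefore not contained in $V'$. Take a maximal matching between the blocks and these classes, where $\omega$ may be matched to any $g(\omega,s)$. At least $\gamma N$ of these classes stay unmatched, so fewer than $\gamma M$ blocks do. On each matched block, let $y$ spell a pair $(s,t)$ such that $g(\omega,s)$ is its matched class and $t$ is a vertex of that class outside $V'$. On the other blocks, $y$ is arbitrary.

\emph{Correctness.} Suppose that $\Psi$ $\delta$-isolates $x^*$ and that $x^*$ extends $y$. Starting from $x^*$, choose literals and heavy vertices that pass all tests. In the class matched to $\omega$ choose $t_\omega$, and in the other light classes choose any vertex. The heavy vertices of matched blocks share no weight with the chosen light vertices, and every other heavy vertex shares at most $1$. So $\opt\ge U-\gamma qM$.

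Now take a best solution in $V'$, and complete it in the heavy and literal classes. If more than $\delta n$ tests fail, its value is at most $U-qM$. Otherwise its assignment is within distance $\delta n\le\gamma M$ of $x^*$. Then at least $(1-3\gamma)M$ blocks are matched, agree with $y$, and pass all their tests of kinds (b) and (c).

For such a block $\omega$, the solution contains the heavy vertices $(s_\omega,t_\omega(p))$ for all $p$, but not the light vertex $t_\omega$. Any other vertex $t$ of the matched class has $t(p)\ne t_\omega(p)$ for at least $(1-\gamma)q$ points $p$, because the degrees of the polynomials are at most $\log r\le\gamma q$. So $t$ shares weight at least $(1-\gamma)q$ with these heavy vertices. Choosing no vertex in that class loses at least $q(q-1)\ge q$. The matched classes are distinct, so these losses add up.

In both cases $\opt(V')\le U-(1-4\gamma)qM$. By~\eqref{eq:epsU}, $\opt-\opt(V')\ge(1-5\gamma)qM>\eps\cdot\opt$, a contradiction.
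\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We use a pruning argument from the study of approximable sets~\cite{BKS95}. Let $B=\sum_{j<Mb}\binom nj\le2^{\xi n}$. By the Sauer--Shelah lemma, any list of more than $B$ distinct strings of length $i\le n$ takes all possible values on some set of $Mb$ coordinates.

Draw $\Psi$ and $g$. Starting from the empty string, we maintain a list of at most $B$ prefixes of length $i$, for $i=1,\dots,n$. At each step we extend every prefix in both ways. While the list has more than $B$ strings, we find $Mb$ coordinates as above by exhaustive search, apply Lemma~\ref{lem:elim}, and delete the strings that extend $y$. This deletes at least one string, so a run takes time $2^{3\xi n}n^{O(1)}$.

If $\psi$ is satisfiable, then with probability at least $2^{-7\xi n-1}$ the map $g$ is good and $\Psi$ $\delta$-isolates some $x^*$. In this case no prefix of $x^*$ is ever deleted, and $x^*$ violates at most $cn$ clauses of $\psi$. We make $O(2^{7\xi n})$ runs, and accept if some final list contains an assignment violating at most $cn$ clauses. The total time is $2^{10\xi n}n^{O(1)}=O(2^{cn})$, which contradicts Gap-ETH.
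\end{proof}

\section{Hardness of Approximation for Transversal Matroids}

In this section we prove Theorem~\ref{thm:ug}. We describe a transversal matroid by a set of \emph{slots}, each adjacent to some vertices. A set of vertices is independent if it can be matched into the slots. The reduction follows the scheme of Khot et al.~\cite{KKMO07}. Each slot is adjacent to many slightly perturbed copies of one point, much as in the hardness of vertex expansion~\cite{LRV13}. This is enough freedom to select a set that depends on one coordinate, but not to create a bias spread over many coordinates.

A \emph{unique game} is a bipartite graph on $A\cup B$ with a permutation $\pi_{ab}$ of $[L]$ on each edge. A labeling $\lambda$ satisfies $ab$ if $\pi_{ab}(\lambda(b))=\lambda(a)$. The Unique Games Conjecture~\cite{Kho02} states that for every $\zeta>0$ there is $L$ for which it is NP-hard to distinguish whether a fraction $1-\zeta$ of the edges can be satisfied, or at most a fraction $\zeta$. Below, a random $a\in A$ is drawn proportionally to its degree.

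Fix a small rational $\gamma>0$. Choose integers $d$ and $p$ with
\[(1-\gamma)^d\le\gamma,\qquad e^{-p/\eta}\le\gamma,\qquad32(9\eta)^dd^2/p\le\gamma^8.\]
Set $\delta=p^{-2}$ and $Q=p^3$, and take $\zeta<\gamma\delta^2/(4d)$. A \emph{$\delta$-perturbation} of $x\in\mathbb Z_\eta^L$ resamples each coordinate uniformly with probability $\delta$, independently. We write $(x\circ\pi)_i=x_{\pi(i)}$.

\paragraph*{The instance}
There are $D$ copies of each pair $(b,x)\in B\times\mathbb Z_\eta^L$, and these are the vertices. Each $b$ has $\eta^{L-1}D$ slots. A slot carries a tuple $(x^0,\dots,x^Q)$ and is adjacent to all copies of $(b,x^0),\dots,(b,x^Q)$. The tuples are assigned so that, for a uniform slot of $b$, the point $x^0$ is uniform and $x^1,\dots,x^Q$ are independent $\delta$-perturbations of it. All probabilities are rational, so this is possible for a suitable constant $D$.

The weight of an edge is its probability in the following experiment. Draw $a\in A$ and a uniform $x\in\mathbb Z_\eta^L$. Independently for each $c\in\mathbb Z_\eta$, draw a neighbor $b_c$ of $a$ and a $\gamma$-perturbation $y^c$ of $x+(c,\dots,c)$, and put a uniform copy of $(b_c,y^c\circ\pi_{ab_c})$ in the edge.

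Theorem~\ref{thm:ug} follows from the next two claims, by taking $\gamma$ small enough.

\begin{claim}
If a labeling $\lambda$ satisfies a fraction $1-\zeta$ of the edges, then $\opt\ge1-3\gamma$.
\end{claim}

\begin{proof}
Send each slot of $b$ to the first point of its tuple whose coordinate $\lambda(b)$ is zero. The fraction of slots with no such point is at most $(1-\delta/\eta)^Q\le\gamma$. The choice depends only on coordinate $\lambda(b)$, so the other coordinates of the chosen point are uniform. Hence each of the $\eta^{L-1}$ points $x$ with $x_{\lambda(b)}=0$ receives between $(1-\gamma)D$ and $D$ slots. Matching these slots to distinct copies gives an independent set.

In the experiment defining the edges, exactly one $c$ satisfies $x_{\lambda(a)}+c=0$. The corresponding vertex is in our set, unless $ab_c$ is unsatisfied, coordinate $\lambda(a)$ is resampled, or the copy is unmatched. This has probability at most $\zeta+2\gamma\le3\gamma$.
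\end{proof}

\begin{claim}
If no labeling satisfies more than a fraction $\zeta$ of the edges, then
\[\opt\le1-(1-1/\eta)^\eta+(2\eta+1)\gamma.\]
\end{claim}

\begin{proof}
All slots can be matched at once, each to a copy of its point $x^0$. An optimal base $S$ therefore uses all the slots. Let $f_b(x)$ be the fraction of copies of $(b,x)$ in $S$. The point to which a uniform slot of $b$ is matched has density $\eta f_b$ with respect to the uniform measure. Hence $\EE f_b=1/\eta$, and every real function $h$ satisfies
\begin{equation}\label{eq:transport}
\EE[(\eta f_b-1)h]\le\Gamma(h):=\EE\max_{j\le Q}|h(x^j)-h(x^0)|.
\end{equation}
As $\Gamma$ is invariant under permutations of the coordinates,~\eqref{eq:transport} also holds with $f_b$ replaced by $g_a(x)=\EE_b[f_b(x\circ\pi_{ab})]$, where $b$ is a random neighbor of $a$.

We use Fourier expansions on $\mathbb Z_\eta^L$. The degree $|\chi|$ of a character is the number of coordinates on which it depends, and $\Inf_i(g)$ denotes the sum of $|\hat g(\chi)|^2$ over the characters with $|\chi|\le d$ that depend on $i$. For $g$ with values in $[0,1]$, we have $\Inf_i(g)\le1$ and $\sum_i\Inf_i(g)\le d$. Call $a$ \emph{influential} if $\Inf_i(g_a)>\delta$ for some $i$.

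For such $a$ and $i$, convexity shows that at least a fraction $\delta/2$ of the neighbors $b$ have $\Inf_{\pi_{ab}^{-1}(i)}(f_b)\ge\delta/2$. Each $f_b$ has at most $2d/\delta$ coordinates of influence at least $\delta/2$. Label $a$ by $i$, and label $b$ by one of these coordinates at random, if there is any. In expectation, this satisfies at least a fraction $\delta^2/(4d)$ of the edges at $a$. By the choice of $\zeta$, a random $a$ is thus influential with probability at most $\gamma$.

Now fix a non-influential $a$, and let $h$ be the part of $g_a$ of degrees $1$ to $d$. Write $x^1=x^0+\nu$, where $\nu$ is independent of $x^0$ and vanishes outside the set $I$ of resampled coordinates. For fixed $\nu$, the function $u(x)=h(x+\nu)-h(x)$ has degree at most $d$, and $\EE u^2\le4\sum_{i\in I}\Inf_i(g_a)$. Hypercontractivity~\cite[Chapter~10]{OD14} gives $\EE u^4\le(9\eta)^d(\EE u^2)^2$. Furthermore,
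\[\EE_I\Big(\sum_{i\in I}\Inf_i(g_a)\Big)^2\le\delta^2d^2+\delta\sum_i\Inf_i(g_a)^2\le2\delta^2d^2.\]
It follows that
\[\Gamma(h)^4\le Q\cdot\EE\big(h(x^1)-h(x^0)\big)^4\le32(9\eta)^dd^2\,Q\delta^2\le\gamma^8.\]
By~\eqref{eq:transport}, we get $\eta\|h\|_2^2\le\gamma^2$.

Let $\tilde g(x)$ be the mean of $g_a$ over a $\gamma$-perturbation of $x$. This operation multiplies the coefficient of $\chi$ by $(1-\gamma)^{|\chi|}$, so $\|\tilde g-1/\eta\|_2\le\|h\|_2+(1-\gamma)^d\le2\gamma$. Given $a$, the random edge is therefore uncovered with probability
\[\EE_x\prod_{c\in\mathbb Z_\eta}\big(1-\tilde g(x+(c,\dots,c))\big)\ge(1-1/\eta)^\eta-2\eta\gamma.\]
Averaging over $a$ proves the claim.
\end{proof}

\section{Conclusion and Open Questions}

Under standard assumptions, and as $\eps\to0$, the smallest kernels computable in polynomial time have $(1\pm o(1))\frac{(\eta-1)k}{2\eps}$ vertices with randomization, and twice as many without it. Our lower bounds use many partition classes, and we do not know the right constants for uniform matroids. The exact trade-off for large $\eps$ is also open.

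For polynomial-time approximation, $3/4$ is the threshold for transversal matroids, and hence for general ones. The proof relies on the overlap between slots. It would be interesting to determine the best ratio for partition and laminar matroids.

\appendix

\section{Decoding from Bounded Functions}\label{app:code}

Here we prove Lemma~\ref{lem:code}. Choose a constant $b$ and a map $\{0,1\}^b\to\Sigma$ that sends the uniform distribution to one within total variation distance $\gamma/2$ of uniform. By composing with this map, it suffices to treat $\Sigma=\{0,1\}^b$ with a gap of $\gamma/2$. Let $\rho=\gamma/(2b)$. There is a polynomial-time code $\mathrm{Enc}:\{0,1\}^n\to\{0,1\}^{n'}$ for which all codewords agreeing with a given word on at least a fraction $1/2+\rho$ of the positions can be listed in polynomial time~\cite{GS00}. Set $\Omega=[n']^b$ and $c_\omega(x)=(\mathrm{Enc}(x)_{\omega_1},\dots,\mathrm{Enc}(x)_{\omega_b})$.

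Suppose that $x$ achieves the gap. Starting from a uniform symbol, replace its bits one by one with those of $c_\omega(x)$. At some step $i$, the mean of $L_\omega$ drops by at least $\rho$. We can fix the indices $\omega_j$ for $j\ne i$, and the uniform bits after the $i$-th, so that this drop is preserved. All bits other than the $i$-th are then constants. For $p\in[n']$, let $a_p\in[-1,1]$ be the value of $L_\omega$ with $\omega_i=p$ and $i$-th bit $1$, minus its value with $i$-th bit $0$. The drop means that
\[\EE_p\big[a_p(-1)^{\mathrm{Enc}(x)_p}\big]\ge2\rho.\]
For $\theta$ uniform in $[-1,1]$, the mean of $\mathrm{sign}(a_p-\theta)$ is $a_p$. So for some $\theta$, the word $(\one[a_p\le\theta])_p$ agrees with $\mathrm{Enc}(x)$ on at least a fraction $1/2+\rho$ of the positions. There are polynomially many choices of $i$, of the fixed indices and bits, and of the threshold word. We list-decode all of these words. \qed

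\section{Isolating an Assignment}\label{app:iso}

Here we prove Lemma~\ref{lem:iso}. Let $J=\lceil1/\xi\rceil$. Take $\delta$ so small that $J\delta\le c$, $4\delta\le\xi$, and a set of $\max\{C,2\}\,n$ elements has at most $2^{\xi n}$ subsets of size at most $J\delta n$. Let $\ell$ be the least odd integer with $\ell\ge\ln(1/\delta)/\delta$.

The algorithm deletes a uniformly random set of at most $J\delta n$ clauses. It then draws $u\in[2n]$ uniformly and adds $u$ independent parity constraints. Each of them has $\ell$ uniform variables, drawn with repetition, and a uniform right-hand side.

Let $\psi$ be satisfiable, and let $\mathcal S_i$ be the set of assignments violating at most $i\delta n$ clauses of $\psi$. Since $|\mathcal S_0|\ge1$ and $|\mathcal S_J|\le2^n$, some $i<J$ has $|\mathcal S_{i+1}|\le2^{\xi n}|\mathcal S_i|$. Condition on $u=\lceil\log|\mathcal S_{i+1}|+3\xi n\rceil$, which has probability $1/(2n)$. For $x\in\mathcal S_i$, let $\mathcal E_x$ be the event that $x$ satisfies all the parity constraints, and that every $x'\in\mathcal S_{i+1}$ at distance more than $\delta n$ from $x$ violates more than $\delta n$ of them.

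Condition on $x$ satisfying all the parity constraints, which has probability $2^{-u}$. An assignment $x'$ at relative distance $\theta>\delta$ then satisfies each of them independently with probability $(1+(1-2\theta)^\ell)/2$. As $\ell$ is odd, this is at most $(1+\delta)/2$. So $x'$ violates at most $\delta n$ of them with probability at most
\[2^{\xi n}\Big(\frac{1+\delta}2\Big)^{u-\delta n}\le2^{-u+2\xi n}.\]
A union bound over $\mathcal S_{i+1}$ gives $\mathbb P[\mathcal E_x]\ge2^{-u}(1-2^{-\xi n})\ge2^{-u-1}$. If $\mathcal E_x$ and $\mathcal E_{x'}$ both occur, then $x$ and $x'$ are within distance $\delta n$, so at most $2^{\xi n}$ of these events occur together. Hence some $\mathcal E_x$ occurs with probability at least
\[|\mathcal S_i|\,2^{-u-1-\xi n}\ge2^{-5\xi n-2}.\]

With probability at least $2^{-\xi n}$, the deleted clauses are exactly those violated by this $x$. Then $x$ satisfies $\Psi$. Any assignment violating at most $\delta n$ constraints of $\Psi$ belongs to $\mathcal S_{i+1}$, and by $\mathcal E_x$ it is within distance $\delta n$ of $x$. Thus $\Psi$ $\delta$-isolates $x$. The overall probability is at least $2^{-6\xi n}/(8n)\ge2^{-7\xi n}$ for large $n$. \qed

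\end{document}
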